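# Dp-minimal valued fields and the exact scope of the Simon–Walsberg theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simon and Walsberg found three classes of structures whose dp-minimal expansions are exactly their weakly minimal expansions. We determine all fields, valued fields, ordered abelian groups and non-singular cyclically ordered abelian groups with this property. The main step characterizes the dp-minimal expansions of an arbitrary dp-minimal valued field by their unary definable sets. It follows that every dp-minimal expansion of a finite extension of $\mathbb Q_p$ is P-minimal, which answers a question of Simon and Walsberg.

## 1. Introduction

"Definable" allows parameters. Call a family of subsets of a structure $M$ **$M$-tame** if there is one formula $\psi(x,z)$ of $M$ such that every member of the family agrees, on each finite subset of $M$, with some instance of $\psi$. A single set is tame exactly when it is externally definable.

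Let $M'$ be an expansion of $M$. By compactness, $\mathrm{Th}(M')$ is *weakly $\mathrm{Th}(M)$-minimal* in the sense of [SW] if and only if every $M'$-definable family of subsets of $M$ is $M$-tame. Simon and Walsberg seek the dp-minimal structures $M$ with the following property.

> $(\bigstar)$ An expansion $M'$ of $M$ is dp-minimal if and only if $\mathrm{Th}(M')$ is weakly $\mathrm{Th}(M)$-minimal.

The "if" direction holds for every dp-minimal $M$ [SW, Proposition 2.2].

An abelian group $G$ is *non-singular* if each $G/nG$ is finite. An ordered abelian group is dp-minimal exactly when it is non-singular [JSW, Proposition 5.1]. We say it has *finite height* if it has finitely many convex subgroups.

### Previously known results

The main theorem of [SW, Theorem 2.3] proves $(\bigstar)$ for:

- **(K1)** the fields $\mathbb F_p^{\rm alg}$;
- **(K2)** non-singular ordered abelian groups of finite height, and hence archimedean real closed fields;
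- **(K3)** non-singular subgroups of $\mathbb R/\mathbb Z$ with their cyclic order.

For valued fields, [SW] obtains weaker results. It describes the germ of a definable set at a point when the value group is $\mathbb Z$. It shows that a dp-minimal expansion of a finite extension of $\mathbb Q_p$ defines no new subsets of the line, with a version for elementary subfields. These results are not uniform in parameters, and [SW, Question 1] asks whether every dp-minimal expansion of $\mathbb Q_p$ is P-minimal. I know of no published answer. (I recall, but cannot confirm, an unpublished announcement for $\mathbb Q_p$ by Alouf, Fornasiero and Kaplan.)

Johnson [J] classified the dp-minimal *pure* fields and valued fields. For arbitrary dp-minimal expansions of valued fields, the descriptions of definable sets known to me are topological [JSW, SWt].

### New results

For a valued field $(K,v)$, write $\mathcal O,\mathfrak m,\Gamma,k$ for the valuation ring, maximal ideal, value group and residue field. Let $P_n$ be the group of nonzero $n$th powers. Unless otherwise stated, a *ball* is a set $B(a,\gamma)=\{x:v(x-a)\ge\gamma\}$ with $\gamma\in\Gamma$.

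Fix an expansion of $(K,v)$. A *gap* is a definable chain of balls with empty intersection. A *centre* is a point of $K$ or a gap. For a gap $c$, we compute $v(x-c)$ and $(x-c)P_n$ by replacing $c$ with a point of a sufficiently small ball in the chain (see §4.1). A **cell** is a set of one of two forms:

- a *value cell* $\{x: v(x-c)\in S,\ x-c\in\lambda P_n\}$, where $c$ is a centre, $\lambda\in K^\times$, and $S\subseteq\Gamma$ is definable;
- a *residue cell* $c+t\,\mathrm{res}^{-1}(R)$, where $c\in K$, $t\in K^\times$, and $R\subseteq k$ is definable.

**Theorem A.** *Let $(K,v)$ be a dp-minimal nontrivially valued field, of any characteristic. An expansion $\mathcal K$ of $(K,v)$ is dp-minimal if and only if both of the following hold.*

1. *The sorts $\Gamma$ and $k$ have dp-rank at most $1$ in $\mathcal K$.*
2. *In every elementary extension of $\mathcal K$, every definable subset of the field is a Boolean combination of cells.*

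The next theorem replaces each of (K1)–(K3) by a necessary and sufficient condition. Pure fields are the case of the trivial valuation. We write $wK$ and $Kw$ for the value group and residue field of a valuation $w$.

**Theorem B.**

1. *Let $(K,v)$ be an infinite dp-minimal valued field, with $v$ possibly trivial. Let $w$ be a henselian refinement of $v$ having no proper henselian refinement. Then $(K,v)$ satisfies $(\bigstar)$ if and only if:*
   - *(a) $wK$ has finite height; and*
   - *(b) if $Kw$ is algebraically closed and $w\ne v$, then the least nonzero convex subgroup of $wK$ is not divisible.*
2. *A non-singular ordered abelian group satisfies $(\bigstar)$ if and only if it has finite height.*
3. *A non-singular cyclically ordered abelian group satisfies $(\bigstar)$ if and only if its universal cover has finite height.*

*In each case of failure, some dp-minimal expansion defines a unary set that is not externally definable in the original structure.*

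Such a $w$ exists by Zorn's lemma, because $v$ is henselian and a chain of henselian valuation rings has henselian intersection.

For example, $(\bigstar)$ holds for the fields $\mathbb Q_p$, $\mathbb Q_p((t))$, $\mathbb R((t))$ and $\mathbb F_p^{\rm alg}((t^{\mathbb Z[1/p]}))$, and for the valued field $\mathbb C_p$. It fails for $\mathbb C((t))$. All dp-minimal expansions of a real closed field are weakly o-minimal exactly when its natural value group has finite height.

An expansion of a $p$-adically closed field, or of an algebraically closed nontrivially valued field, is *P-minimal*, respectively *C-minimal*, if in every elementary extension each definable subset of the field is definable in the pure valued field.

**Corollary C.**

1. *An expansion of a finite extension of $\mathbb Q_p$ is dp-minimal if and only if it is P-minimal.*
2. *An expansion of any $p$-adically closed field is P-minimal if and only if it is dp-minimal, it has no gaps, and every nonempty definable subset of $\Gamma$ that is bounded above has a maximum.*
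3. *An expansion of an algebraically closed nontrivially valued field is C-minimal if and only if it is dp-minimal and, in every elementary extension, definable subsets of $\Gamma$ are finite unions of points and intervals, and definable subsets of $k$ are finite or cofinite.*

## 2. Preliminaries

We use the basic theory of dp-rank [S2] and of valuations [EP], together with the following published results.

- **(F1)** [J, Theorems 1.5 and 1.6] A dp-minimal valued field is henselian (see also [JSW]) and defectless. Suppose $v$ is nontrivial and $\operatorname{char}k=p>0$. If $k$ is finite, then $\operatorname{char}K=0$ and $[0,v(p)]$ is finite. If $k$ is infinite, then $[0,v(p)]\subseteq p\Gamma$; in characteristic $p$ this means $\Gamma=p\Gamma$.
- **(F2)** [J] A dp-minimal field with no nontrivial henselian valuation is finite, real closed or algebraically closed.
- **(F3)** [HH1, Proposition 5.14] If $K$ is a dp-minimal field and $w$ is henselian, then $(K,w)$ is dp-minimal.
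- **(F4)** [HH2, Theorem 1 and §2] An $\aleph_1$-saturated dp-minimal nontrivially valued field admits angular component maps. With them it eliminates field quantifiers in the Denef–Pas language, generalized by the finite sorts $\mathcal O/\mathfrak m^n$ when $k$ is finite. In particular, definable subsets of $k$ are definable in the pure field $k$.
- **(F5)** [Sh] The expansion of an NIP structure by all externally definable sets has quantifier elimination. Hence it preserves dp-minimality.
- **(F6)** [CS1] In an NIP theory, for each $\varphi(x,y)$ there is $\theta(x,\bar z)$ with the following property. On any finite set $F$ with $|F|\ge2$, each instance of $\varphi$ agrees with an instance of $\theta$ whose parameters lie in $F$.
- **(F7)** [S1, Proposition 4.1] In a linear order with unary predicates, every unary definable set is a Boolean combination of convex sets and $\emptyset$-definable sets.

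Tameness is preserved by finite unions of families and by Boolean combinations of bounded length. It is also preserved by pullback along a definable family of maps into an interpreted structure.

**Lemma 1.** *Let $M$ be dp-minimal.*

*(a) Let $M^+$ expand $M$ by externally definable sets. Then $M^+$-tame families are $M$-tame. If $M^+$ satisfies $(\bigstar)$, so does $M$.*

*(b) Let $N$ be interpreted in $M$ on a quotient of a subset of $M$. Suppose $N$ is finite or satisfies $(\bigstar)$. Then every family of subsets of $N$ definable in a dp-minimal expansion $M'$ of $M$ is $N$-tame.*

*Proof.* (a) By (F5), an $M^+$-definable family consists of fibres of one externally definable set, so it is $M$-tame. Hence so is every $M^+$-tame family. For the second claim, any dp-minimal expansion of $M$ stays dp-minimal when the predicates of $M^+$ are added.

(b) By (F6), the family is tame for the structure induced on $N$ by $M'$. That structure is a dp-minimal expansion of $N$, so its definable families are $N$-tame. ∎

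Recall that a sort has dp-rank greater than $1$ exactly when it carries an *ict pattern*. This consists of two uniformly definable sequences $(X_i),(Y_j)$ and points $x_{ij}$ such that $x_{ij}\in X_{i'}\iff i=i'$ and $x_{ij}\in Y_{j'}\iff j=j'$. The two rows of parameters can be taken mutually indiscernible.

**Lemma 2.** *Work in a monster model. Let $D$ be a sort of dp-rank greater than $1$, and let $\Theta$ be a set of formulas $\theta(x,y)$ with $x$ in $D$. Suppose every definable subset of $D$ is a Boolean combination of sets whose tameness is witnessed by members of $\Theta$.*

*Then there are $\theta,\theta'\in\Theta$, mutually indiscernible sequences $(b_i)_{i\in\mathbb Q}$ and $(b'_j)_{j\in\mathbb Q}$, and $x\in D$, such that neither $\theta(x,b_i)$ nor $\theta'(x,b'_j)$ has constant truth value.*

*Proof.* Take an ict pattern with mutually indiscernible rows. The sets in a row are conjugate, so one Boolean combination of formulas from $\Theta$ reproduces each of them on every finite set. Apply this to the witnesses of finite subpatterns. By compactness, the two Boolean combinations have an ict pattern, which we take with mutually indiscernible rows. Let $x$ be one of its witnesses. In each row, some constituent formula changes truth value at $x$. ∎

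## 3. A coset lemma

This is the main tool. Its proof is modelled on the finiteness of germs in [JSW, Lemma 3.5] and the use of local stabilizers in [SW, §4].

**Lemma 3.** *Let $M$ be dp-minimal and let $G$ be a definable abelian group with domain contained in $M$. Let $H\le G$ and $X\subseteq G$ be definable. There is $r$ such that, for all but finitely many cosets $D$ of $H$, the group*
$$H_D=\{h\in H:h+(X\cap D)=X\cap D\}$$
*has index at most $r$ in $H$.*

*In particular, for some $n\geq1$, the set $X$ is $nH$-invariant outside finitely many cosets of $H$. Both $n$ and the number of exceptions can be chosen uniformly as $X$ ranges over a definable family.*

*Proof.* Name the parameters and pass to a monster model. If the first claim fails, compactness gives elements $a_i$ ($i<\omega$) in distinct cosets such that every $H_{a_i+H}$ has infinite index.

By B. H. Neumann's lemma, $H$ is not covered by finitely many cosets of subgroups of infinite index. By saturation we can therefore choose $h_j\in H$ ($j<\omega$) with $h_j-h_l\notin H_{a_i+H}$ for all $i$ and all $j\ne l$. Thus, for all such $i,j,l$,
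$$\exists x\in a_i+H\quad \neg\,(x+h_j\in X\leftrightarrow x+h_l\in X).$$

This property survives extraction of mutually indiscernible sequences $(a_i)$ and $(h_j)$, as does distinctness of the cosets. Take a witness $x$ for $i=0$, $j=0$, $l=1$. Then $(h_j)$ is not indiscernible over $x$. Neither is $(a_i)$, since $x-a_0\in H$ and $x-a_1\notin H$. This contradicts dp-minimality.

For the second claim take $n=r!$. Uniformity follows by compactness, since the claim holds in all elementary extensions. ∎

## 4. Proof of Theorem A

### 4.1 Units, gaps and nearest centres

Let $(K,v)$ be dp-minimal and nontrivially valued. Put
$$E=\begin{cases}\{0\}&\text{if }k\text{ is infinite},\\ \{v(N):N\in\mathbb Z_{\ge1}\}&\text{if }k\text{ is finite},\end{cases}
\qquad U_e=\{u:v(u-1)>e\}\quad(e\in E).$$
By (F1), the interval $[0,e]$ is finite for every $e\in E$. A set $X$ *splits* $Y$ if $Y$ meets both $X$ and its complement.

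**Lemma 4.** *In any dp-minimal expansion of $(K,v)$:*

*(a) each $P_n$ has finite index in $K^\times$;*

*(b) if $k$ is infinite, a definable set splits only finitely many cosets of $\mathfrak m$ in $K$;*

*(c) for each $n$ there is $e\in E$ with $U_e\subseteq(\mathcal O^\times)^n$.*

*Proof.* (a) This is known; we recall the argument. Otherwise, in a saturated extension, take $\lambda_i$ ($i<\omega$) in distinct cosets and $\delta$ bounding all $|v(\lambda_i)|$. Choose $t_j$ with $v(t_{j+1})>v(t_j)+2\delta$. The sets $\lambda_iP_n$ and $\{x:|v(x)-nv(t_j)|\le\delta\}$ form an ict pattern, with witnesses $\lambda_it_j^n$.

(b) Let $H\le(\mathcal O,+)$ be definable of finite index. By the Baldwin–Saxl lemma, $\bigcap_{u\in\mathcal O^\times}uH$ has finite index. It is an ideal, since the units generate $\mathcal O$ additively. As $k$ is infinite, this ideal is $\mathcal O$, so $H=\mathcal O$. Consequently $\mathfrak m=\bigcup_{t\in\mathfrak m}t\mathcal O$ has no proper definable subgroup of finite index. Apply Lemma 3.

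(c) If $k$ is finite, Hensel's lemma gives the claim with $e=v(n^2)$. If $k$ is infinite, then $(\mathcal O^\times)^n$ meets infinitely many cosets of $\mathfrak m$. By (b) it contains some $u^n+\mathfrak m$ with $u$ a unit, and hence contains $1+\mathfrak m$. ∎

Let $c$ be a gap, $x\in K$ and $e\in E$. Choose a ball of $c$ omitting $x$. The value $v(x-b)$ is the same for all $b$ in this ball. The chain has no least member and $[0,e]$ is finite, so all sufficiently small members have radius greater than $v(x-b)+e$. For $b$ in such a member, the coset $(x-b)U_e$ is independent of $b$. We denote it by $(x-c)U_e$.

This coset is definable uniformly in $x$. By Lemma 4(c), value cells are therefore well defined. Moreover:

> **(G)** On any finite set, a value cell agrees with a value cell having the same $S,\lambda,n$ and a point as centre.

Given centres $c_1,\dots,c_r$, define the *nearest-centre sets*
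$$D_i=\{x:v(x-c_i)\ge v(x-c_j)\text{ for all }j\}.$$
They cover $K$ and are Boolean combinations of cells. Indeed, a point is the complement of a value cell. Also, by the ultrametric inequality, the truth of $v(x-c_j)>v(x-c_i)$ depends only on $v(x-c_j)$.

### 4.2 Necessity

Let $\mathcal K$ be a dp-minimal expansion of $(K,v)$. Condition (1) holds because $\Gamma$ and $k$ are definable images of subsets of $K$.

For (2) we first prove a preparation statement. Its form is borrowed from Hensel minimality [CHR], where a related property is taken as an axiom.

**Proposition 5.** *For every definable $X\subseteq K$ there are $e\in E$ and centres $c_1,\dots,c_r$ such that, for all $x,y\in K$,*
$$v(x-y)>\max_i v(x-c_i)+e\quad\Longrightarrow\quad(x\in X\leftrightarrow y\in X).$$

*Proof.* We may assume $X\ne\emptyset,K$. Call a ball of radius $\gamma$ *$e$-split* if it contains some $x\in X$ and $y\notin X$ with $v(x-y)\ge\gamma+e$.

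**Claim.** For some $e\in E$, families of pairwise disjoint $e$-split balls have bounded size.

Suppose not. By compactness and Ramsey's theorem, an elementary extension contains an indiscernible sequence $(x_i,y_i)_{i\in\mathbb Z}$ with $x_i\in X$, $y_i\notin X$, and
$$v(x_i-y_i)>v(x_i-x_j)+e\qquad(i\ne j,\ e\in E).\tag{1}$$

Suppose first that all $v(x_i-x_j)$ with $i\neq j$ equal one value $v(t)$. Then $k$ is infinite, and $t^{-1}X$ splits the distinct cosets $x_i/t+\mathfrak m$. This contradicts Lemma 4(b).

Otherwise, by indiscernibility, the values $v(x_i-x_0)$ are pairwise distinct either for $i>0$ or for $i<0$. For these $i$, the elements $x_i-x_0$ lie in distinct cosets of $\mathcal O^\times$. By (1) and Lemma 4(c),
$$\frac{y_i-x_0}{x_i-x_0}\in(\mathcal O^\times)^n\qquad\text{for every }n.$$
This contradicts Lemma 3 for the subgroup $\mathcal O^\times\le K^\times$ and the set $(X-x_0)\cap K^\times$. The claim follows.

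Fix such an $e$, and take a family $B_1,\dots,B_r$ of pairwise disjoint $e$-split balls of maximum size. Let $\mathcal N_i$ be the definable family of $e$-split balls meeting $B_i$. By maximality, every $e$-split ball belongs to some $\mathcal N_i$. Each $\mathcal N_i$ is a chain: two disjoint members would both lie inside $B_i$ and could replace it.

Let $c_i$ be a point of $\bigcap\mathcal N_i$ if there is one, and the gap $\mathcal N_i$ otherwise. If exactly one of $x,y$ belongs to $X$, then $B(x,v(x-y)-e)$ is $e$-split, so it belongs to some $\mathcal N_i$. This gives $v(x-c_i)\ge v(x-y)-e$, as required. ∎

We now prove (2). Elementary extensions are dp-minimal, so it suffices to treat $\mathcal K$. Take $X,e,c_i$ as in Proposition 5, and remove the point centres from the nearest-centre sets $D_i$. It suffices to describe each $X\cap D_i$. Put
$$Z=\bigcup_{x\in X\cap D_i}(x-c_i)U_e\subseteq K^\times.$$
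By Proposition 5, a point $y\in D_i$ belongs to $X$ exactly when $(y-c_i)U_e\subseteq Z$.

By Lemma 3, there are $n$ and a finite $F\subseteq\Gamma$ such that $Z\setminus v^{-1}(F)$ is $(\mathcal O^\times)^n$-invariant. Since $P_n\cap\mathcal O^\times=(\mathcal O^\times)^n$, we have
$$Z\setminus v^{-1}(F)=\bigcup_\lambda\bigl(\lambda P_n\cap v^{-1}(S_\lambda)\bigr),\qquad S_\lambda=v(Z\cap\lambda P_n)\setminus F.$$
Here $\lambda$ runs over representatives of the finite group $K^\times/P_n$. So this part of $Z$ contributes finitely many value cells.

For $\gamma\in F$, consider the set
$$\{y:v(y-c_i)=\gamma,\ (y-c_i)U_e\subseteq Z\}.$$
It lies in one ball of radius $\gamma$ and is a union of open balls of radius $\gamma+e$. If $k$ is infinite, then $e=0$ and the set is a residue cell. If $k$ is finite, it is a finite union of open balls, each of which is a residue cell. This proves (2).

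### 4.3 Sufficiency

Suppose (1) and (2) hold in a monster model, but $\mathcal K$ is not dp-minimal. By Lemma 2 and (G), there are mutually indiscernible sequences $I=(b_i)_{i\in\mathbb Q}$ and $J=(b'_j)_{j\in\mathbb Q}$, and a point $x$, with the following properties:

- $b_i$ and $b'_j$ list the parameters of cells $C_i$ and $C'_j$ whose centres are points;
- neither $x\in C_i$ nor $x\in C'_j$ has constant truth value.

Since $(K,v)$ is dp-minimal, we may assume that $I$ is indiscernible over $x$ in the valued field language. After shifting indices, the truth value of $x\in C_i$ already varies for $i<0$. Put $I^-=(b_i)_{i<0}$. Then $I^-$ and $J$ are mutually indiscernible over $b_0$.

We first find $\xi$ in $\Gamma$ or $k$ such that $I^-$ is not indiscernible over $b_0\xi$.

**Case 1: $C_i=\{y:v(y-c_i)\in S_i,\ y-c_i\in\lambda_iP_n\}$.** The condition $x-c_i\in\lambda_iP_n$ holds for some $i$, hence for all $i$. The sequence $v(x-c_i)$ is constant or strictly monotone. If it increases, it equals $v(c_{i+1}-c_i)$. If it decreases, it equals $v(c_{i-1}-c_i)$. Either would make $x\in C_i$ constant, by indiscernibility of $I$. So the sequence is constant, with value $\xi=v(x-c_0)$, and $x\in C_i\iff\xi\in S_i$.

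**Case 2: $C_i=c_i+t_i\,\mathrm{res}^{-1}(R_i)$.** The point $x$ belongs to every ball $c_i+t_i\mathcal O$. If these balls strictly decrease, then $x\in C_i\iff c_{i+1}\in C_i$, which is constant. Strict increase is excluded in the same way. So the balls coincide. Put $\xi=\mathrm{res}((x-c_0)/t_0)$. Then $x\in C_i$ if and only if $c_0+t_0\,\mathrm{res}^{-1}(\xi)\subseteq C_i$.

In both cases $I^-$ is not indiscernible over $b_0\xi$. Therefore
$$\xi\notin\operatorname{acl}^{\rm eq}(b_0J).\tag{2}$$
By condition (1) of the theorem, $J$ is indiscernible over $b_0\xi$, and hence over $\operatorname{acl}^{\rm eq}(b_0\xi)$.

It now suffices to find a set $Y\ni x$, definable over $\operatorname{acl}^{\rm eq}(b_0\xi)$, that no $C'_j$ splits. Then $x\in C'_j$ is equivalent to $Y\subseteq C'_j$ and so is constant, a contradiction.

Let $m$ be the exponent occurring in the cells $C'_j$, with $m=1$ for residue cells. Choose $e\in E$ with $U_e\subseteq P_m$. Fix $j$ and let $c'$ be the centre of $C'_j$. For $y\ne c'$, membership in $C'_j$ depends only on $(y-c')U_e$.

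In Case 1 take
$$Y=\{y:v(y-c_0)=\xi,\ y-c_0\in(x-c_0)P_m\}.$$
It is definable over $\operatorname{acl}^{\rm eq}(b_0\xi)$ by Lemma 4(a). Put $\delta=v(c_0-c')$. By (2) and the finiteness of $[-e,e]$, there are two possibilities.

- If $\xi>\delta+e$, then $(y-c')U_e=(c_0-c')U_e$ throughout $Y$.
- If $\delta>\xi+e$, then throughout $Y$ we have $v(y-c')=\xi$, and $(y-c')P_m$ is constant. So a value cell $C'_j$ does not split $Y$. Nor does a residue cell $c'+t'\,\mathrm{res}^{-1}(R')$, because $\xi\ne v(t')$ by (2).

In Case 2 take the open ball $Y=c_0+t_0\,\mathrm{res}^{-1}(\xi)$. By (2), $k$ is infinite and $c'\notin Y$. Hence $e=0$, and $(y-c')U_0$ is constant on $Y$.

This proves Theorem A. ∎

## 5. Transfer, P-minimality and C-minimality

**Proposition 6.** *Let $(K,v)$ be a dp-minimal nontrivially valued field. If $\Gamma$ satisfies $(\bigstar)$, and $k$ is finite or satisfies $(\bigstar)$, then $(K,v)$ satisfies $(\bigstar)$.*

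*Proof.* Let $(X_b)$ be a definable family of subsets of $K$ in a dp-minimal expansion. Fix a Boolean expression and formulas for the gaps and the sets $S,R$ in its cells. The statement that $X_b$ has such a description, for some parameters, is first order in $b$. By Theorem A and compactness, finitely many such descriptions suffice for all $b$.

The sets $S$ and $R$ that occur thus range over definable families. By Lemma 1(b), these families are $\Gamma$-tame and $k$-tame respectively. By (G), gaps can be replaced by points on any finite set. Hence $(X_b)$ is $(K,v)$-tame. ∎

*Proof of Corollary C.* (2) The three conditions pass to elementary extensions. In any such extension, the structure induced on $\Gamma$ is dp-minimal and defines no proper nonzero convex subgroup. By [SW, §5.6], such an expansion of a discrete ordered abelian group is interdefinable with the group. Since $k$ is finite and all centres are points, every cell is definable in the pure valued field. Theorem A gives P-minimality.

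Conversely, a P-minimal structure is dp-minimal by Lemma 2, since the pure field is. Its definable subsets of $\Gamma$ are Presburger sets. It has no gaps, because definable nested families of nonempty closed bounded sets have nonempty intersection [CD, Theorem (A)].

(1) Here $\Gamma=\mathbb Z$ and balls are compact, so the last two conditions in (2) are automatic.

(3) Here $P_n=K^\times$. Even when $c$ is a gap, the conditions $v(x-c)\ge\gamma$ and $v(x-c)>\gamma$ define closed or open balls, or the empty set. Under the stated hypotheses, every cell is therefore a Boolean combination of points and open or closed balls. Apply Theorem A. The converse follows from Lemma 2 and the corresponding properties of the pure valued field. ∎

## 6. Constructing dp-minimal expansions

### 6.1 Colouring the archimedean classes

Let $G$ be a non-singular ordered abelian group. Let $\Lambda$ be its set of archimedean classes, ordered by size and including the class of $0$. Let $\ell:G\to\Lambda$ be the class map. Expand $G$ by the ordered sort $\Lambda$, the map $\ell$, and a predicate, called a *colour*, for every subset of $\Lambda$. Call the result $G^{\rm col}$. Related examples for divisible groups appear in [DGL, §5] and [DG, §4].

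**Proposition 7.** *$G^{\rm col}$ is dp-minimal.*

*Proof.* **Step 1: quantifier elimination.** Add subtraction, constants for $G$, predicates for the groups $nG$, and all $\emptyset$-definable relations of the coloured order $\Lambda$.

Let $M,M'\succeq G^{\rm col}$, with $M'$ being $|M|^+$-saturated. Let $f$ embed a substructure of $M$, with group part $A\supseteq G$, into $M'$. On the coloured order $f$ is elementary, so we first extend it to all of $\Lambda(M)$. We compare congruence classes in $M$ and $M'$ through their representatives in $G$, which exist by non-singularity.

To extend $f$ to $x\in M$, we need $x'\in M'$ congruent to $x$ modulo every $n$ and satisfying the following. For all $m\ge1$ and $a\in A$, the element $mx'-f(a)$ has the sign of $mx-a$ and has $\ell$-value $f(\ell(mx-a))$.

By saturation it suffices to satisfy finitely many conditions, with a single modulus $n$. Positive integer multiples preserve signs and $\ell$-values, so we may also use a single $m$. Put $z=mx$ and $N=mn$. Given $a_1,\dots,a_r\in A$ with $r\geq1$, we must find $z'\equiv z\pmod N$ for which each $z'-f(a_j)$ has the prescribed sign and $\ell$-value. Then $x'=z'/m$ works.

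If $z\in A$, take $z'=f(z)$. Otherwise let $a<z<b$ be the neighbours of $z$ among the $a_j$; one may be absent. The conditions for $a$ and $b$ imply the others, because $\ell(s+t)=\max(\ell(s),\ell(t))$ for $s,t\ge0$. By symmetry, assume that $a$ exists and that $\ell(z-a)\le\ell(b-z)$ if $b$ exists.

Put $y=z-a$, $\alpha=\ell(y)$ and $d=b-a$. Choose $g\in G$ with $y\equiv g\pmod N$. We need a positive $y'\in g+NM'$ with $\ell(y')=f(\alpha)$. If $b$ exists, we also need
$$y'<f(d),\qquad\ell(f(d)-y')=\ell(f(d)).\tag{3}$$
The classes of positive elements of $g+NG$ form a colour. So there is a positive $y_0\in g+NM'$ with $\ell(y_0)=f(\alpha)$. If $b$ is absent or $\alpha<\ell(d)$, take $y'=y_0$.

Suppose $\alpha=\ell(d)$. Write $R_\alpha=\{\ell\le\alpha\}/\{\ell<\alpha\}$, so that $0<\bar y<\bar d$ in $R_\alpha$. In $G$ these quotients are archimedean. Only finitely many are discrete, since lifts of their generators are independent in $G/2G$. By elementarity, one of two cases holds.

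- *$R_\alpha$ and $R_{f(\alpha)}$ are dense.* Then $NR_{f(\alpha)}$ is dense in $R_{f(\alpha)}$. Add to $y_0$ a suitable $N$-fold multiple to obtain $0<\bar y'<\overline{f(d)}$. This gives (3).
- *$\alpha\in\Lambda(G)$ and $R_\alpha$ is a $\mathbb Z$-group.* Let $\varepsilon\in G$ represent its least positive element. Modulo $NM$, the element $y$ is congruent to an element with image $j\bar\varepsilon\le\bar y$, where $1\le j\le N$. By elementarity, some $y'\in g+NG$ has image $j\bar\varepsilon$. Then $y'<d$ and $\ell(d-y')=\ell(d)$. Since $f$ fixes $y'$, (3) holds.

This proves quantifier elimination.

**Step 2: unary sets.** On the convex set of $x$ for which $a_j$ is nearest to $mx$ among $a_1,\dots,a_r$, we have
$$\ell(mx-a_l)=\max\bigl(\ell(mx-a_j),\ell(a_j-a_l)\bigr).$$
By Step 1 and (F7), every unary definable set in a monster model is therefore a Boolean combination of convex sets, sets definable in $(+,<)$, and sets $\{x:\ell(mx-a)\in P\}$ with $P$ a colour. Convex sets agree with intervals on finite sets.

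**Step 3: dp-minimality.** Suppose it fails. Apply Lemma 2 with $\Theta$ consisting of the $(+,<)$-formulas and the formulas $\ell(mx-y)\in P$. Since $(G,+,<)$ is dp-minimal, one row is $(+,<)$-indiscernible over $x$. The formula that changes truth value on this row must be of the form $\ell(mx-a_i)\in P$.

The archimedean classes of the $mx-a_i$, computed in the monster model, are constant or strictly monotone. In the monotone cases they are the classes of $a_i-a_{i-1}$ or of $a_i-a_{i+1}$. The map $\ell$ is constant on archimedean classes, and $(a_i)$ is indiscernible in the full language. In every case the truth value is constant, a contradiction. ∎

### 6.2 Lifting expansions of the value group

Transfer results of the following kind are known in residue characteristic $0$; compare [CS2]. Theorem A gives a proof in all characteristics.

**Proposition 8.** *Let $(K,v)$ be a dp-minimal nontrivially valued field and $\mathcal G$ a dp-minimal expansion of $\Gamma$. Then $(K,v,\mathcal G)$ is dp-minimal.*

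*Proof.* Work in a monster model, and adjoin $\infty$ to $\Gamma$ where needed. Call a set *old* if it is definable in $(K,v)$. Write $u=(x,\rho)$ for variables in $K^n\times k^l$.

Let $A\subseteq K^n\times k^l\times\Gamma^m$ be old. By (F4), it is a Boolean combination of conditions on $u$ alone and ordered-group conditions on $(v\bar f(x),\gamma)$, for some tuple $\bar f$ of polynomials. The former may involve angular components. So there are finitely many $(\Gamma,+,<)$-definable sets $Q_j$ such that the sets
$$T_j=\{u:A_u=(Q_j)_{v\bar f(x)}\}\tag{4}$$
cover $K^n\times k^l$. Their definition uses no angular component, so the $T_j$ are old.

Let $\mathcal C$ consist of the finite unions of sets
$$A\cap\{(u,\gamma):(v\bar g(x),\gamma)\in Z\},$$
where $A$ is old, $\bar g$ is a tuple of polynomials, and $Z$ is $\mathcal G$-definable. This class contains the basic relations and is closed under Boolean operations.

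It is also closed under projection. Record $v\bar g(x)$ and any projected $\Gamma$-variables as new variables $\delta$. A projection of the displayed set then has the form
$$\{(u,\gamma):\exists\delta\,((u,\gamma,\delta)\in A'\wedge(\gamma,\delta)\in Z')\},$$
with $A'$ old and $Z'$ definable in $\mathcal G$. Apply (4) to $A'$. On each $T_j$, the projection is given by a $\mathcal G$-condition on $(v\bar f(x),\gamma)$. Hence $\mathcal C$ contains every definable set.

In particular, definable subsets of $\Gamma$ are $\mathcal G$-definable, and definable subsets of $k$ are old. Lemma 2 gives condition (1) of Theorem A.

For condition (2), old subsets of $K$ are Boolean combinations of cells by §4.2. It remains to treat $\{x\in K:v\bar g(x)\in Z\}$.

By (F1), $K$ has no proper immediate algebraic extension. Hence, for each root $\alpha\in K^{\rm alg}$ of a nonzero member of $\bar g$, some $c_\alpha\in K$ maximizes $v(\alpha-c_\alpha)$. Otherwise there would be a pseudo-Cauchy sequence of algebraic type with no pseudolimit in $K$, and Kaplansky's theorem would give such an extension. Thus
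$$v(x-\alpha)=\min\bigl(v(x-c_\alpha),v(c_\alpha-\alpha)\bigr)\qquad(x\in K).$$
On the nearest-centre set of one of these centres $c$, we also have $v(x-c_\alpha)=\min(v(x-c),v(c-c_\alpha))$. There $v\bar g(x)$ depends only on $v(x-c)$. So our set is a Boolean combination of cells, and §4.3 applies. ∎

**Lemma 9.** *Let $M$ be NIP in a countable language and let $A\subseteq M$ be countably infinite. Some subset of $A$ is not the trace of an externally definable set.*

*Proof.* For each formula $\psi$, the subsets of $A$ that agree with an instance of $\psi$ on every finite subset of $A$ form a closed subset of $2^A$. It has empty interior, since $\psi$ is NIP. Apply the Baire category theorem. ∎

## 7. Proof of Theorem B

### Ordered abelian groups

Sufficiency is (K2). If $G$ has infinitely many convex subgroups, choose a countably infinite set $A$ of elements in distinct archimedean classes. Every subset of $A$ is the trace of a $G^{\rm col}$-definable set. By Proposition 7 and Lemma 9, $G^{\rm col}$ is a dp-minimal expansion defining a set that is not externally definable in $G$.

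### Fields and valued fields

By (F3), $(K,w)$ is dp-minimal. Every coarsening of $w$ is externally definable in it, so $(K,v,w)$ is dp-minimal too.

The field $Kw$ is dp-minimal and has no nontrivial henselian valuation. By (F2), it is finite, real closed or algebraically closed. If real closed, it is archimedean, since its natural valuation is henselian. If algebraically closed, it has no nontrivial valuation at all, so it is some $\mathbb F_p^{\rm alg}$. Thus $Kw$ is finite or satisfies $(\bigstar)$, by (K1) and (K2).

**Sufficiency.** Assume (a) and (b). Then $(K,w)$ satisfies $(\bigstar)$. This follows from (K2) and Proposition 6 if $w$ is nontrivial, and from $K=Kw$ otherwise. By Lemma 1(a), it remains to show that $\mathcal O_w$ is externally definable in $(K,v)$. We may assume $w\ne v$.

If $Kw$ is real closed, then $K$ has an ordering for which $\mathcal O_w$ is convex. Its positive cone is a union of cosets of $P_2$, so it is definable by Lemma 4(a). Convex sets are externally definable.

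Otherwise $Kw$ has characteristic $p>0$. Let $\Delta$ be the least nonzero convex subgroup of $wK$. By (F1) and (b), either $\Delta\cong\mathbb Z$, or $\Delta$ is $p$-divisible but not divisible. Choose a prime $q\ne p$ and $t\in K$ with $0<w(t)\in\Delta\setminus q\Delta$. Then
$$\mathfrak a:=\{x:1+tx^q\in P_q\}=\{x:w(tx^q)>0\}.$$
Indeed, Hensel's lemma gives $\supseteq$. The value $w(tx^q)$ is never $0$, and when it is negative, $w(1+tx^q)$ is not divisible by $q$.

Clearly $\mathcal O_w\mathfrak a\subseteq\mathfrak a$ and $1\in\mathfrak a$. If $w(a)<0$, then $a^j\notin\mathfrak a$ for large $j$, by minimality of $\Delta$. Hence $\mathcal O_w=\{a:a\mathfrak a\subseteq\mathfrak a\}$ is definable.

**Necessity of (a).** Suppose $wK$ has infinitely many convex subgroups. By Propositions 7 and 8 and (F5), the expansion $(K,v,w,(wK)^{\rm col})$ is dp-minimal. Take a countably infinite $A\subseteq K^\times$ whose values lie in distinct archimedean classes. Every subset of $A$ is the trace of a set definable in this expansion. Apply Lemma 9.

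**Necessity of (b).** Suppose (a) holds, $Kw$ is algebraically closed, $w\ne v$, and $\Delta$ is divisible. Let $w'$ be the coarsening of $w$ by $\Delta$. It equals or refines $v$.

The valuation induced by $w$ on $Kw'$ is dp-minimal, hence henselian and defectless. Its value group is divisible and its residue field is algebraically closed, so $Kw'$ is algebraically closed. The image of $\mathcal O_w$ in $Kw'$ is a proper valuation ring, and so is infinite and coinfinite.

We claim that $\mathcal O_w$ is not externally definable in $(K,w')$. If $w'$ is trivial, this follows from strong minimality. Otherwise suppose $\mathcal O_w=Y\cap K$, with $Y$ definable in an elementary extension having valuation ring $\mathcal O'$. Both $\mathrm{res}(\mathcal O'\cap Y)$ and $\mathrm{res}(\mathcal O'\setminus Y)$ are infinite, hence cofinite by (F4). So $Y$ splits infinitely many cosets of the maximal ideal, contradicting Lemma 4(b).

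By Lemma 1(a), $\mathcal O_w$ is not externally definable in $(K,v)$ either. But it is definable in the dp-minimal expansion $(K,v,w)$.

### Cyclically ordered groups

We recall the setting of [SW, §6]. Write $M=H/u\mathbb Z$, where the universal cover $H$ is an ordered abelian group and $u\mathbb Z$ is cofinal in $H$. The group $H$ is non-singular. The section $\sigma:M\to[0,u)$ defines a copy of $M$ in $H$, so $M$ is dp-minimal. The order and the partial addition on $[0,u)$ are definable in $M$.

For each coset $D$ of $nH$, the set $\sigma^{-1}(D)$ is therefore definable in $M$. Indeed, $y,d\in[0,u)$ are congruent modulo $nH$ exactly when $|y-d|=nz$ for some $z\in[0,u)$.

**Necessity.** If $H$ has infinitely many convex subgroups, then $[0,u)$ meets infinitely many archimedean classes. The structure induced on $M$ by $H^{\rm col}$ is dp-minimal, and Lemma 9 applies as before.

**Sufficiency.** Suppose $H$ has finite height. Let $L$ be its largest proper convex subgroup, and identify $L$ with its image in $M$. This image is an arc, hence externally definable. By Lemma 1(a), we may name it.

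The ordered group $L$ is non-singular of finite height. The cyclically ordered group $M/L$ is a non-singular subgroup of $\mathbb R/\mathbb Z$. By (K2) and (K3), each is finite or satisfies $(\bigstar)$. Let $\pi:M\to M/L$ be the quotient map.

Let $X$ range over a definable family in a dp-minimal expansion. By Lemma 3, there is $n$ such that each $X$ is $nL$-invariant outside boundedly many exceptional cosets of $L$. Count $L$ itself as exceptional.

For $x\notin L$ and $l\in L$, we have $\sigma(x+l)=\sigma(x)+l$. Since $nH\cap L=nL$, each $\sigma^{-1}(D)$ meets $x+L$ in one coset of $nL$ or not at all. So outside the exceptional cosets, $X$ agrees with
$$\bigcup_{D\in H/nH}\Bigl(\sigma^{-1}(D)\cap\pi^{-1}\bigl(\pi(X\cap\sigma^{-1}(D))\bigr)\Bigr).$$
On each exceptional coset, $X$ is a translate of a member of a definable family of subsets of $L$. Lemma 1(b), applied to $M/L$ and to $L$, shows that the family is tame. This completes the proof of Theorem B. ∎

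## References

- **[CD]** P. Cubides Kovacsics, F. Delon, *Definable completeness of P-minimal fields and applications*, arXiv:2007.07521.
- **[CHR]** R. Cluckers, I. Halupczok, S. Rideau-Kikuchi, *Hensel minimality I*, Forum Math. Pi 10 (2022).
- **[CS1]** A. Chernikov, P. Simon, *Externally definable sets and dependent pairs II*, Trans. Amer. Math. Soc. 367 (2015).
- **[CS2]** A. Chernikov, P. Simon, *Henselian valued fields and inp-minimality*, J. Symb. Log. 84 (2019).
- **[DG]** A. Dolich, J. Goodrick, *Tame topology over definable uniform structures*, arXiv:1505.06455.
- **[DGL]** A. Dolich, J. Goodrick, D. Lippel, *Dp-minimality: basic facts and examples*, Notre Dame J. Form. Log. 52 (2011).
- **[EP]** A. Engler, A. Prestel, *Valued Fields*, Springer, 2005.
- **[HH1]** Y. Halevi, A. Hasson, *Strongly dependent ordered abelian groups and Henselian fields*, Israel J. Math. 232 (2019).
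- **[HH2]** Y. Halevi, A. Hasson, *Eliminating field quantifiers in strongly dependent Henselian fields*, Proc. Amer. Math. Soc. 147 (2019).
- **[J]** W. Johnson, *The classification of dp-minimal and dp-small fields*, J. Eur. Math. Soc. 25 (2023), 467–513.
- **[JSW]** F. Jahnke, P. Simon, E. Walsberg, *Dp-minimal valued fields*, J. Symb. Log. 82 (2017).
- **[S1]** P. Simon, *On dp-minimal ordered structures*, J. Symb. Log. 76 (2011).
- **[S2]** P. Simon, *A Guide to NIP Theories*, Cambridge University Press, 2015.
- **[Sh]** S. Shelah, *Dependent first order theories, continued*, Israel J. Math. 173 (2009).
- **[SW]** P. Simon, E. Walsberg, *Dp and other minimalities*, arXiv:1909.05399.
- **[SWt]** P. Simon, E. Walsberg, *Tame topology over dp-minimal structures*, Notre Dame J. Form. Log. 60 (2019).
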